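\documentclass[11pt]{amsart}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{exa}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{V}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
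\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\nsm}{\mathrm{nsm}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\emptyset}{\varnothing}

\title[Optimal toric resolutions of configuration hypersurfaces]
{Optimal toric resolutions of\\ configuration hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Configuration, matroid, graph hypersurface, resolution, toric variety,
weighted blow-up, positive characteristic}
\subjclass[2020]{Primary 14E15, 14N20; Secondary 05B35, 14M25, 81Q30}

\begin{document}

\begin{abstract}
Bath, Denham, Schulze and Walther resolved the singularities of every irreducible complex configuration hypersurface by a tropical compactification. Their resolution in general also modifies smooth points.

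We construct from the matroid a different fan, which gives an embedded resolution over every field. It modifies Bloch's incidence variety only along the closures of the torus orbits that meet its singular locus. For $3$-connected matroids this is optimal: wherever some toric resolution is an isomorphism, ours is too. For generic configurations of any rank, our resolution is an isomorphism over the whole smooth locus. For wheels with five or more spokes, no toric resolution is.

Finally, we give a family of configurations with constant matroid for which no simultaneous resolution, toric or not, preserves the smooth loci of the incidence varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The parametric integrand of a Feynman graph has poles along the zero set of the Symanzik polynomial. Bloch, Esnault and Kreimer~\cite{BEK06} described this polynomial in terms of linear algebra. A \emph{configuration} is a subspace $W$ of $V=\KK^E$, where $E$ is a finite set. Each $\beta\in V^\star$ gives a bilinear form
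\[
Q_\beta(u,w)\coloneqq\sum_{i\in E}\beta_iu_iw_i
\]
on $W$, and the \emph{configuration hypersurface} $X_W\subseteq\PP V^\star$ is defined by $\det Q_\beta=0$. The cycle space and the cut space of a graph yield its Symanzik and Kirchhoff hypersurfaces.

A first approximation to a resolution of $X_W$ is Bloch's incidence variety~\cite{Blo15},
\[
\Lambda_W\coloneqq\set{(w,\beta)\in\PP W\times\PP V^\star\mid Q_\beta(W,w)=0},
\qquad p_2\colon\Lambda_W\to X_W.
\]
Assume that the matroid $\M$ of $W$ is connected. Bath, Denham, Schulze and Walther~\cite{BDSW26} show that $\Lambda_W$ is smooth exactly when all cocircuits of $\M$ span. Its intersection $\Lambda_W^\circ$ with the torus $\TT$ of $\PP V\times\PP V^\star$ is always smooth. For $\KK=\CC$, their main theorem uses Tevelev's theory~\cite{Tev07} to produce a fan $\Delta$ for which the closure $\Lambda_W(\Delta)$ of $\Lambda_W^\circ$ in the toric variety $\PP(\Delta)$ is a resolution of $X_W$. Here a resolution is a proper birational morphism from a smooth variety. They point out that theirs is, in general, not an isomorphism over the smooth locus $X_W^\sm$.

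We remove the restriction on the field, and we determine how much of the smooth locus can be kept. Call $P\subseteq E$ \emph{cocyclic} if it is a union of cocircuits, that is, the complement of a flat. Let $\cP_\M$ be the set of nonempty proper cocyclic sets, and let $\col(P)$ be the set of coloops of $\M|P$. Put
\begin{gather*}
Z_P\coloneqq\Var(w_i,\beta_j\mid i\in P,\ j\in\col(P))\subseteq\PP V\times\PP V^\star,\\
Z_\M\coloneqq\bigcup_{P\in\cP_\M}Z_P,\qquad B_W\coloneqq\Lambda_W\cap Z_\M.
\end{gather*}
Only nonspanning sets $P$ contribute to $B_W$. We will see that $B_W$ is the intersection of $\Lambda_W$ with the smallest closed $\TT$-stable set that contains its singular locus.

\begin{thm}\label{thm:main}
For each connected matroid $\M$, there is a smooth projective fan $\Sigma_\M$ refining the fan of $\PP V\times\PP V^\star$ with the following properties. Let $W$ be any realization of $\M$ over any field $\KK$, and set $Y_W\coloneqq\Lambda_W(\Sigma_\M)$.
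\begin{enumerate}[(a)]
\item $Y_W$ is smooth and projective, so $Y_W\xrightarrow{q}\Lambda_W\xrightarrow{p_2}X_W$ is a resolution.
\item The map $q$ is an isomorphism over $\Lambda_W\setminus B_W$, and the set $q^{-1}(B_W)$ is a simple normal crossings divisor. Hence $Y_W\to X_W$ is an isomorphism over $X_W^\sm\setminus p_2(B_W)$.
\item $Y_W$ is the strict transform of $X_W$ under a birational morphism $\Pi\to\PP V^\star$ with $\Pi$ smooth and projective. If $\KK$ is infinite, this morphism can be chosen to be an isomorphism over $\PP V^\star\setminus X_W$.
\end{enumerate}
\end{thm}

The resolution of \cite{BDSW26} meets every torus orbit transversely, and achieving this is what modifies smooth points. We require transversality only to the exceptional divisors. The fan $\Sigma_\M$ comes from one weighted blow-up of each $Z_P$, with weights $1$ and $2$ chosen so that all products $w_i\beta_i$ for $i\in P$ have weight $2$. This leaves only quotient singularities of exponent $2$, which can be removed in every characteristic.

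More generally, we call $\Lambda_W(\Delta)$ a \emph{toric resolution} if it is smooth and complete and the second projection of $\TT$ extends to a morphism $\PP(\Delta)\to\PP V^\star$. Nothing else is required of the fan $\Delta$. In particular, all tropical resolutions in the sense of \cite[\S4.3]{BDSW26} are included.

\begin{thm}\label{thm:optimal}
Let $\M$ be $3$-connected. For every toric resolution $\Lambda_W(\Delta)$, the birational map $\Lambda_W\dashrightarrow\Lambda_W(\Delta)$ is undefined at each point of $B_W$. Consequently, if some toric resolution is an isomorphism over an open subset of $X_W$ or of $\Lambda_W$, then so is $Y_W$.
\end{thm}

\begin{cor}\label{cor:strong}
Let $\M$ be connected.
\begin{enumerate}[(a)]
\item If every nonspanning cocyclic set is independent, then $Y_W$ is an isomorphism over $\Lambda_W^\sm$ and over $X_W^\sm$. This holds for uniform matroids, hence for generic configurations of any rank and size.
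\item If $\M$ is $3$-connected and has a dependent nonspanning cocyclic set, then no toric resolution is an isomorphism over $\Lambda_W^\sm$.
\item The graph hypersurface of the wheel with $k\ge3$ spokes has a toric resolution that is an isomorphism over its smooth locus if and only if $k\le4$.
\end{enumerate}
\end{cor}

One might still hope that some non-toric construction, depending only on the matroid, resolves $\Lambda_W$ without touching its smooth points. Such a construction should work in families of realizations, as ours does (Remark~\ref{rmk:families}). Our last result rules this out.

\begin{thm}\label{thm:families}
There is a $3$-connected matroid of rank $25$ on $65$ elements, and a family $(W_s)_{s\in S}$ of realizations of it over a smooth complex variety $S$, such that the varieties $\Lambda_{W_s}$ have no simultaneous resolution that is an isomorphism over each $\Lambda_{W_s}^\sm$.
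\end{thm}

Resolutions of arbitrary varieties exist in characteristic zero by Hironaka's theorem, and Perry and Schreieder~\cite{PS26} have recently reported on resolution in large characteristic. We use neither result. We do not claim that the total transform of $X_W$ in $\Pi$ has normal crossings. We also leave open whether, in small characteristic, every individual $X_W$ has some non-toric resolution that preserves $X_W^\sm$.

\subsection{Outline}
In \S\ref{sec:sing} we compare the singular locus of $\Lambda_W$ with $B_W$. In \S\ref{sec:res} we construct $\Sigma_\M$ and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:optimal} and Corollary~\ref{cor:strong} are proved in \S\ref{sec:optimal}, and Theorem~\ref{thm:families} in \S\ref{sec:families}.

\subsection{Assumptions and reference texts}
Throughout, $\M$ is connected, of rank $r$ on $n=\abs E$ elements, with $0<r<n$. Thus it has no loops or coloops. Closures are scheme-theoretic, so they commute with flat base change, and in particular with field extensions. We therefore assume in all proofs that $\KK$ is algebraically closed. We follow \cite{Oxl11} for matroids and \cite{CLS11} for toric varieties. The toric constructions that we use are valid over any field.

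\section{Singular points of Bloch's incidence variety}\label{sec:sing}

\subsection{Configurations and supports}

We identify both $V$ and $V^\star$ with $\KK^E$ and write $uw$ for the coordinatewise product. The equations of $\Lambda_W$ then say that $w\in W$ and $w\beta\in W^\perp$. The supports of the vectors of $W$ are exactly the cocyclic sets, and those of the vectors of $W^\perp$ are exactly the unions of circuits. The union of the circuits contained in $P$ is
\[
\cyc(P)\coloneqq P\setminus\col(P).
\]
We will often use two consequences:
\begin{gather}
v\in W^\perp,\ \supp v\subseteq P\ \Longrightarrow\ \supp v\subseteq\cyc(P),\label{eq:cyc}\\
P'\subseteq P\ \Longrightarrow\ \col(P)\cap P'\subseteq\col(P').\label{eq:col}
\end{gather}

The following facts are known.

\begin{prp}[{\cite{Pat10,DSW21,Blo15}, \cite[\S\S2.5, 3.2, 3.3, 3.5]{BDSW26}}]\label{prp:known}
The hypersurface $X_W$ is integral and normal, and $X_W^\sm$ consists of the $\beta$ for which $Q_\beta$ has rank $r-1$. The scheme $\Lambda_W$ is an integral, normal complete intersection of $r$ divisors of bidegree $(1,1)$ in $\PP W\times\PP V^\star$. The map $p_2$ is an isomorphism over $X_W^\sm$.
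\end{prp}

Both $W$ and $W^\perp$ contain vectors of full support. So $\Lambda_W^\circ$ is nonempty, and hence dense in $\Lambda_W$.

\subsection{Torus orbits of singular points}

\begin{lem}\label{lem:sing}
A point $(w,\beta)\in\Lambda_W$ is singular if and only if there is a nonzero $u\in W$ with $uw=0$ and $u\beta\in W^\perp$.
\end{lem}

\begin{proof}
By the Jacobian criterion, the point is singular exactly if, for some $u\ne0$, the function $Q_\beta(u,w)$ on $W\times V^\star$ has zero differential there. Its derivatives in $\beta$ and in $w$ give the two conditions.
\end{proof}

\begin{prp}\label{prp:B}
Let $\Lambda_W^\nsm$ denote the singular locus of $\Lambda_W$.
\begin{enumerate}[(a)]
\item $\Lambda_W^\nsm\subseteq B_W$.
\item For each $z\in B_W$ there is a $z'\in\Lambda_W^\nsm$ such that every coordinate that vanishes at $z'$ vanishes at $z$. Equivalently, $z\in\overline{\TT z'}$.
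\item $\Lambda_W^\nsm=B_W$ if and only if every nonspanning cocyclic set is independent.
\end{enumerate}
\end{prp}

\begin{proof}
(a) Take $u$ as in Lemma~\ref{lem:sing}, and let $P=\supp u$. Then $w$ vanishes on $P$, so $P\ne E$. Applying \eqref{eq:cyc} to $u\beta$ shows that $\beta$ vanishes on $\col(P)$.

(b) Let $z=(w,\beta)\in\Lambda_W\cap Z_P$. Choose $u\in W$ with support $P$ and $v\in W^\perp$ with support $\cyc(P)$. Set $\beta'_i=v_i/u_i$ for $i\in P$, and $\beta'_i=\beta_i$ otherwise. Then
\[
\supp\beta'\supseteq\supp\beta,\qquad w\beta'=w\beta,\qquad uw=0,\qquad u\beta'=v.
\]
So $z'=(w,\beta')$ has the required properties.

(c) If $P$ is independent, then $\col(P)=P$, and a vector $u\in W$ with support $P$ satisfies $uw=u\beta=0$ on $Z_P$. This proves one implication.

For the other, let $P$ be minimal among dependent nonspanning cocyclic sets. No nonzero vector of $W$ is supported in $\col(P)$. Otherwise, subtracting a multiple of it from a vector with support $P$ would give a smaller support that still contains $\cyc(P)$.

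Choose a hyperplane $H\supseteq P$ of $\M$, a vector $w\in W$ with support $E\setminus H$, and a general $\beta$ with support $H'\coloneqq H\setminus\col(P)\ne\emptyset$. Then $w\beta=0$ and $(w,\beta)\in B_W$. By the Cauchy--Binet formula, $Q_\beta$ is nondegenerate on the projection of $W$ to $\KK^{H'}$. So any $u\in W$ with $u\beta\in W^\perp$ vanishes on $H'$. If also $uw=0$, then $u$ is supported in $\col(P)$, and so $u=0$. Hence $(w,\beta)$ is a smooth point.
\end{proof}

\begin{exa}\label{exa:diamond}
The running example of \cite{BDSW26} is the cut space of a square with a diagonal, whose triangles are $\set{1,2,4}$ and $\set{1,3,5}$. The nonspanning members of $\cP_\M$ are $\set{2,4}$ and $\set{3,5}$. Both are independent, and $B_W$ consists of the two singular points of $\Lambda_W$.
\end{exa}

\section{Toric resolutions}\label{sec:res}

\subsection{A simplicial fan}

Let
\[
N=\ZZ^E/\ZZ e_E\oplus\ZZ^E/\ZZ f_E
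\]
be the co-character lattice of $\TT$, where $e_A=\sum_{i\in A}e_i$ and $f_A=\sum_{i\in A}f_i$. We choose signs so that, in the fan $\Gamma$ of $\PP V\times\PP V^\star$, the rays $e_i$ and $f_i$ correspond to the divisors $\Var(w_i)$ and $\Var(\beta_i)$.

For $P\in\cP_\M$, the variety $Z_P$ is the orbit closure of the cone $\tau_P\in\Gamma$ generated by the $e_i$ for $i\in P$ and the $f_i$ for $i\in\col(P)$. This cone has dimension at least $2$, since $\M$ has no coloops. Its relative interior contains
\[
n_P\coloneqq2e_{\cyc(P)}+e_{\col(P)}+f_{\col(P)}.
\]

\begin{dfn}
Let $\Sigma^0_\M$ be the simplicial fan obtained from $\Gamma$ by star subdivision at all the $n_P$, in some order of decreasing cardinality of $P$.
\end{dfn}

Since $\tau_{P'}\subseteq\tau_P$ implies $P'\subseteq P$, each $\tau_P$ remains a cone until its own turn comes.

\begin{lem}\label{lem:cones}
Let $\sigma\in\Sigma^0_\M$ have generators $e_i$ $(i\in F)$, $f_i$ $(i\in G)$ and $n_P$ $(P\in\cC)$.
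\begin{enumerate}[(a)]
\item The set $\cC$ is a chain. We write $\cC=\set{P_1,\dots,P_k}$, where
\[
E\eqqcolon P_0\supsetneq P_1\supsetneq\dots\supsetneq P_k\supsetneq P_{k+1}\coloneqq\emptyset.
\]
\item If $0\le j\le k$ and $P\supsetneq P_{j+1}$ is cocyclic, then some $i\in P\setminus P_{j+1}$ satisfies
\[
i\notin F\qquad\text{or}\qquad i\in\col(P)\setminus G.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a nonempty cocyclic set $P$, consider the fan reached just after the subdivision at $n_P$, or the fan $\Gamma$ if $P=E$. Let $\sigma_P$ be a cone of this fan that contains $\sigma$. If $P'\in\cC$ and $P'\subsetneq P$, then $\tau_{P'}$ is a cone of this fan whose relative interior meets $\sigma_P$. Hence $\tau_{P'}\subseteq\sigma_P$. On the other hand, $\sigma_P$ misses at least one of the vectors
\begin{equation}\label{eq:gens}
e_i\ (i\in P),\qquad f_i\ (i\in\col(P)).
\end{equation}

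Suppose that $P',P''\in\cC$ are incomparable, and take $P=P'\cup P''$. By \eqref{eq:col}, each vector in \eqref{eq:gens} lies in $\tau_{P'}$ or $\tau_{P''}$, hence in $\sigma_P$. This contradiction proves (a). In the situation of (b), the vectors in \eqref{eq:gens} with $i\in P_{j+1}$ lie in $\sigma_P$, again by \eqref{eq:col}. So a missing vector has index $i\in P\setminus P_{j+1}$, and it is not a generator of $\sigma$.
\end{proof}

\begin{ntn}\label{ntn:depth}
For a chain as in Lemma~\ref{lem:cones} and $i\in E$, set
\[
d(i)\coloneqq\max\set{j\mid i\in P_j},\qquad
c(i)\coloneqq\max\set{j\mid i\in\cyc(P_j)}.
\]
Then $0\le c(i)\le d(i)$, and $i\in\col(P_j)$ exactly if $c(i)<j\le d(i)$. The \emph{layers} $L_j\coloneqq P_j\setminus P_{j+1}$ partition $E$.
\end{ntn}

\begin{lem}\label{lem:half}
For $\sigma$ as in Lemma~\ref{lem:cones}, every vector in $N\cap\RR\sigma$ has coefficients in $\frac12\ZZ$ with respect to the listed generators.
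\end{lem}

\begin{proof}
Write the vector as $\sum_ia_ie_i+\sum_ib_if_i+\sum_jg_jn_{P_j}$, where $a_i=0$ for $i\notin F$ and $b_i=0$ for $i\notin G$. Set $\gamma_j=g_1+\dots+g_j$ and $\gamma_0=0$. Expanding the $n_{P_j}$ expresses the vector in the generators of a single cone of the smooth fan $\Gamma$. Therefore
\[
a_i+\gamma_{d(i)}+\gamma_{c(i)}\in\ZZ,\qquad
b_i+\gamma_{d(i)}-\gamma_{c(i)}\in\ZZ\qquad(i\in E).
\]
For $j\ge1$, Lemma~\ref{lem:cones}.(b) with $P=P_j$ gives an $i\in L_j$ for which either $\gamma_j+\gamma_{c(i)}\in\ZZ$ and $c(i)\le j$, or $\gamma_j-\gamma_{c(i)}\in\ZZ$ and $c(i)<j$. By induction, all $\gamma_j$ lie in $\frac12\ZZ$. The same then holds for all $g_j$, $a_i$ and $b_i$.
\end{proof}

\subsection{Equations in Cox coordinates}

We use Cox's construction \cite[Ch.~5]{CLS11}, allowing non-primitive ray generators as in \cite{BCS05}. A \emph{marked fan} is a simplicial refinement $\Sigma$ of $\Gamma$ with a nonzero lattice vector $n_\rho$ on each ray $\rho$, where the rays of $\Gamma$ are marked by the $e_i$ and $f_i$. We mark $\Sigma^0_\M$ by the $n_P$.

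Let $C(\Sigma)\subseteq\mathbb A^{\Sigma(1)}$ be the open set of points $(x_\rho)$ whose vanishing coordinates are indexed by the rays of a cone. We call the coordinates $x_\rho$ with $\rho\notin\Gamma$ \emph{exceptional}. The marks define a split surjection of tori $\kappa\colon\GG_m^{\Sigma(1)}\to\TT$.

\begin{dfn}
For a closed subscheme $\Xi\subseteq\TT$, let $\hat\Xi(\Sigma)$ be the closure of $\kappa^{-1}(\Xi)$ in $C(\Sigma)$. We say that $\Sigma$ is \emph{adapted} to $\Xi$ if $\hat\Xi(\Sigma)$ is smooth and, at each of its closed points, the exceptional coordinates that vanish there are part of a regular system of parameters.
\end{dfn}

To obtain an embedded resolution, we also impose only some of the equations of $\Lambda_W$. For a subspace $U\subseteq W$, let
\[
\Lambda_{W,U}\coloneqq\set{(w,\beta)\in\PP W\times\PP V^\star\mid Q_\beta(U,w)=0},
\qquad\Lambda_{W,U}^\circ\coloneqq\Lambda_{W,U}\cap\TT.
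\]
Thus $\Lambda_{W,W}=\Lambda_W$. The next statement is the key step.

\begin{prp}\label{prp:adapted}
For every $U\subseteq W$, the fan $\Sigma^0_\M$ is adapted to $\Xi=\Lambda_{W,U}^\circ$.
\end{prp}

\begin{proof}
Let $z\in\hat\Xi(\Sigma^0_\M)$. Its vanishing coordinates determine a cone, for which we use the notation of Lemma~\ref{lem:cones} and Notation~\ref{ntn:depth}. Let $t_j$ be the coordinate of $n_{P_j}$, and set $\theta_j=t_1\cdots t_j$ and $\theta_0=1$. The remaining exceptional coordinates are units at $z$, and we absorb them into the coordinates $w_i'$ and $\beta_i'$ of the rays $e_i$ and $f_i$. After this change of coordinates, $\kappa$ is given by
\[
w_i=\theta_{d(i)}\theta_{c(i)}w_i',\qquad
\beta_i=\theta_{d(i)}\theta_{c(i)}^{-1}\beta_i',
\qquad\text{so that}\qquad
w_i\beta_i=\theta_{d(i)}^2w_i'\beta_i'.
\]
Moreover, $w'_i(z)=0$ exactly if $i\in F$, and $\beta'_i(z)=0$ exactly if $i\in G$.

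Suppose that $v\in W^\perp$ and $u\in U$ are supported in $P_j$. By \eqref{eq:cyc}, we have $c(i)\ge j$ on the support of $v$. Hence the following are polynomials in $w',\beta',t$, with the indicated residues modulo $t_1,\dots,t_k$:
\begin{equation}\label{eq:equations}
\theta_j^{-2}\sum_{i\in E}v_iw_i\equiv\sum_{i\in L_j}v_iw_i',\qquad
\theta_j^{-2}\sum_{i\in E}u_iw_i\beta_i\equiv\sum_{i\in L_j}u_iw_i'\beta_i'.
\end{equation}
For each $0\le j\le k$, let $v$ run through lifts of a basis of $(W^\perp\cap\KK^{P_j})/(W^\perp\cap\KK^{P_{j+1}})$, and let $u$ run through lifts of a basis of $(U\cap\KK^{P_j})/(U\cap\KK^{P_{j+1}})$. Taken over all $j$, these vectors form bases of $W^\perp$ and $U$. So the zero scheme $\Theta$ of the resulting polynomials meets the torus in $\kappa^{-1}(\Xi)$.

We claim that these polynomials and $t_1,\dots,t_k$ have independent differentials at $z$. It suffices to prove this for the right-hand sides of \eqref{eq:equations}. Different layers involve disjoint sets of variables, so a dependence would give one within a single layer. There would then be an index $j$ and vectors $v\in W^\perp$ and $u\in U$, supported in $P_j$ and not both zero on $L_j$, such that
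\begin{equation}\label{eq:dependence}
u_iw_i'(z)=0\quad\text{and}\quad u_i\beta_i'(z)=v_i\qquad\text{for all }i\in L_j.
\end{equation}
The second equation shows that $u$ is nonzero on $L_j$. So the cocyclic set
\[
P\coloneqq P_{j+1}\cup\supp u
\]
properly contains $P_{j+1}$. The same equation shows that $\supp v\subseteq P$, and so $v$ vanishes on $\col(P)$ by \eqref{eq:cyc}. Now let $i\in P\setminus P_{j+1}$. Then $i\in L_j$ and $u_i\ne0$. By \eqref{eq:dependence} we have $i\in F$, and also $i\in G$ if $i\in\col(P)$. This contradicts Lemma~\ref{lem:cones}.(b), and the claim follows.

Thus $\Theta$ is smooth at $z$, with $t_1,\dots,t_k$ part of a regular system of parameters. In particular, $\Theta$ is integral near $z$. Since $\hat\Xi(\Sigma^0_\M)$ contains $z$ and is the closure of an open subscheme of $\Theta$, the two schemes agree near $z$.
\end{proof}

\subsection{Removing the quotient singularities}

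Our subvarieties need not be transverse to all torus orbits, so we cannot pass to an arbitrary smooth refinement of $\Sigma^0_\M$. However, Lemma~\ref{lem:half} lets us carry out the usual toric resolution \cite[\S11.1]{CLS11} by blowing up only fixed loci of $\mu_2$. This is an elementary instance of destackification; compare \cite{Ber17}.

\begin{lem}\label{lem:halving}
Let $\Sigma$ be a marked fan adapted to $\Xi$, and let $\tau\ne0$ be a cone for which
\[
\nu\coloneqq\frac12\sum_{\rho\in\tau(1)}n_\rho\in N.
\]
Let $\Sigma'$ be the star subdivision of $\Sigma$ at $\nu$, with the ray through $\nu$ marked by $\nu$. Then $\Sigma'$ is adapted to $\Xi$.
\end{lem}

\begin{proof}
Let $\Sigma''$ be the same fan as $\Sigma'$, with the mark $2\nu$ in place of $\nu$. We first show that $\Sigma''$ is adapted to $\Xi$. If $\tau$ is a ray, then $\tau\notin\Gamma$ because the $e_i$ and $f_i$ are primitive, and $\Sigma''=\Sigma$. So assume that $\dim\tau\ge2$.

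Let the group scheme $\mu_2$ act on $C(\Sigma)$ through the $\ZZ/2$-grading in which $x_\rho$ is odd for $\rho\in\tau(1)$ and even otherwise. Since $\nu\in N$, this group lies in $\ker\kappa$, so it preserves $\hat\Xi(\Sigma)$. Let $D=\Var(x_\rho\mid\rho\in\tau(1))$, and let $z\in D\cap\hat\Xi(\Sigma)$. Among the homogeneous functions $x_\rho-x_\rho(z)$, choose a regular system of parameters of $\hat\Xi(\Sigma)$ at $z$ that includes the exceptional coordinates vanishing at $z$. The completed local ring is a graded power series ring in these parameters, so every odd element lies in the ideal generated by the odd parameters. Hence the odd parameters define $D\cap\hat\Xi(\Sigma)$ near $z$.

It follows that the blow-up of $\hat\Xi(\Sigma)$ along $D\cap\hat\Xi(\Sigma)$ is smooth. On it, the preimage of $D$ and the strict transforms of the exceptional coordinate divisors have simple normal crossings. Let $y$ be the coordinate of $2\nu$. The substitution $x_\rho=yx_\rho'$ for $\rho\in\tau(1)$ makes $C(\Sigma'')$ a $\GG_m$-torsor over the blow-up of $C(\Sigma)$ along $D$, and $\hat\Xi(\Sigma'')$ is the preimage of the strict transform of $\hat\Xi(\Sigma)$. So $\Sigma''$ is adapted to $\Xi$.

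Now let $y'$ be the coordinate of $\nu$ on $C(\Sigma')$. Setting $y'=y^2$ defines a finite, faithfully flat map $C(\Sigma'')\to C(\Sigma')$, compatible with the maps to $\TT$. By flatness, $\hat\Xi(\Sigma'')$ is the scheme-theoretic preimage of $\hat\Xi(\Sigma')$. Let $I$ be any set of exceptional coordinates other than $y'$. Regularity descends along faithfully flat maps, so $\hat\Xi(\Sigma')\cap\Var(I)$ is regular, of codimension $\abs I$ in $\hat\Xi(\Sigma')$. Furthermore,
\[
\hat\Xi(\Sigma')\cap\Var(y',I)\cong\hat\Xi(\Sigma'')\cap\Var(y,I)
\]
is regular of codimension $\abs I+1$. Since $\KK$ is algebraically closed, $\Sigma'$ is adapted to $\Xi$.
\end{proof}

\begin{prp}\label{prp:fan}
Finitely many subdivisions as in Lemma~\ref{lem:halving} turn $\Sigma^0_\M$ into a marked fan $\Sigma_\M$ in which the marks of each maximal cone form a basis of $N$. The variety $\PP(\Sigma_\M)$ is smooth and projective. Its map to $\PP V\times\PP V^\star$ is an isomorphism over the complement of $Z_\M$, and the preimage of $Z_\M$ is the union of the divisors of the rays not in $\Gamma$.
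\end{prp}

\begin{proof}
For a maximal cone $\sigma$, let $N_\sigma$ be the lattice generated by its marks. Initially $2N\subseteq N_\sigma$, by Lemma~\ref{lem:half}. If $N_\sigma\ne N$, then some face $\tau$ of $\sigma$ has a half-sum of marks $\nu$ in $N$. Subdividing at $\nu$ replaces each maximal cone $\sigma'\supseteq\tau$ by finitely many cones with lattice $N_{\sigma'}+\ZZ\nu$. This lattice still contains $2N$, and its index in $N$ is half that of $N_{\sigma'}$. So the process terminates. Star subdivisions give projective morphisms \cite[Prop.~11.1.6]{CLS11}.

A cone of $\Gamma$ that contains no $\tau_P$ belongs to $\Sigma^0_\M$. Its marks are part of a basis of $N$, so it is never subdivided afterwards. Conversely, a cone of $\Sigma_\M$ whose rays all belong to $\Gamma$ is a cone of $\Gamma$ that contains no $\tau_P$. These cones form the fan of the complement of $Z_\M$, which proves the last assertion.
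\end{proof}

The choices made in constructing $\Sigma_\M$ involve neither $W$ nor $\KK$.

\subsection{Resolving the hypersurface}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:adapted} and Lemma~\ref{lem:halving}, the fan $\Sigma_\M$ is adapted to every $\Xi=\Lambda^\circ_{W,U}$. The map $C(\Sigma_\M)\to\PP(\Sigma_\M)$ is a torsor under the torus $\ker\kappa$, and $\hat\Xi(\Sigma_\M)$ is the preimage of the closure $Y_{W,U}$ of $\Xi$. So $Y_{W,U}$ is smooth, and the divisors of the new rays cut out a simple normal crossings divisor on it. For $U=W$, Propositions~\ref{prp:known} and~\ref{prp:fan} now give (a) and (b).

For (c), take a hyperplane $U\subseteq W$ defined over the given field, and set $\Pi=Y_{W,U}$. The map $(w,\beta)\mapsto(w,w\beta)$ identifies $\Lambda^\circ_{W,U}$ with an open subset of $\PP W\times\PP U^\perp$. So $\Pi$ is irreducible of dimension $n-1$, and it contains $Y_W$ as a divisor.

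Let $O\subseteq\PP V^\star$ be the open set on which $Q_\beta$ induces a surjection $W\to U^\star$. Over $O$, the kernel of this surjection gives an inverse to $\Lambda_{W,U}\to\PP V^\star$. The set $O$ contains the complement of $X_W$. It also contains each $\beta\in X_W^\sm$ for which $\ker Q_\beta\not\subseteq U$, and hence the image of a general point of $\Lambda_W^\circ$. The preimage of $O$ in $\Lambda_{W,U}$ is thus integral and meets $\TT$, so it lies in the closure of $\Lambda^\circ_{W,U}$. It follows that $\Pi\to\PP V^\star$ is an isomorphism over
\[
O\setminus p_2(\Lambda_{W,U}\cap Z_\M).
\]
This set contains the generic point of $X_W$, and $Y_W$ is the strict transform of $X_W$.

Over an infinite field, choose $U$ to contain none of the finitely many lines of $W$ whose support is a cocircuit. Let $(w,\beta)\in\Lambda_{W,U}\cap Z_P$, and let $u\in W$ have as its support a cocircuit in $P$. Then $uw=0$ and $W=U+\KK u$, so $(w,\beta)\in\Lambda_W$. Hence $p_2(\Lambda_{W,U}\cap Z_\M)\subseteq X_W$, as required.
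\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{Consequences of \texorpdfstring{$3$}{3}-connectedness}

The connectivity function of $\M$ is
\[
\lambda(T)\coloneqq\rank(T)+\rank(E\setminus T)-r.
\]
The connected matroid $\M$ is \emph{$3$-connected} if $\lambda(T)\ge2$ whenever $2\le\abs T\le n-2$. If also $n\ge4$, then all circuits and cocircuits have at least three elements \cite[\S8.2]{Oxl11}.

\begin{lem}\label{lem:3conn}
Let $\M$ be $3$-connected with $n\ge4$.
\begin{enumerate}[(a)]
\item On each prime divisor of $\Lambda_W$, at most one of the $2n$ coordinates $w_i,\beta_i$ vanishes identically.
\item The singular locus of $\Lambda_W$ has codimension at least $5$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the stratification of \cite{Blo15} and \cite[\S3.2]{BDSW26}. The points $w\in\PP W$ with a given support $T$ form an irreducible variety of dimension $r-\rank(E\setminus T)-1$. For each of them, $w\beta\in W^\perp$ imposes $\rank(T)$ independent linear conditions on $(\beta_i)_{i\in T}$. So the stratum of $\Lambda_W$ where $\supp w=T$ is irreducible, of dimension $n-2-\lambda(T)$.

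(a) Since $\abs T\ge3$ and $\dim\Lambda_W=n-2$, a general point of a prime divisor has $\abs T\ge n-1$. For $T=E$, the map $(w,\beta)\mapsto(w,w\beta)$ identifies the stratum with the product of an open subset of $\PP W$ and $\PP W^\perp$. On it, $\Var(\beta_i,\beta_j)$ has codimension $2$ or is empty, because $\set{i,j}$ contains no cocircuit. For $T=E\setminus\set i$, the stratum itself has codimension $1$. Here $T$ is the support of a vector of $W^\perp$, since no cocircuit has two elements, and $\beta_i$ is unconstrained. So only $w_i$ vanishes at a general point of the stratum.

(b) Consider the triples $(w,u,\beta)\in\PP W\times\PP W\times\PP V^\star$ from Lemma~\ref{lem:sing}, with fixed supports $T$ of $w$ and $P$ of $u$. These sets are disjoint and have at least three elements each. The conditions on $\beta$ coming from $w$ and from $u$ involve disjoint variables. So the triples form a set of dimension at most $n-3-\lambda(T)-\lambda(P)\le n-7$.
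\end{proof}

\subsection{Indeterminacy of toric resolutions}

We will use van der Waerden's purity theorem \cite[21.12.12]{EGA4}: for a birational morphism from a variety to a locally factorial variety, the set where it is not a local isomorphism has pure codimension one.

\begin{lem}\label{lem:crepant}
For any resolution $p\colon Y\to X_W$, the birational map $\phi\colon\Lambda_W\dashrightarrow Y$ is undefined at each singular point of $\Lambda_W$.
\end{lem}

\begin{proof}
By adjunction, both $\omega_{\Lambda_W}$ and $p_2^*\omega_{X_W}$ are isomorphic to $\cO(0,r-n)$. So the $p_2$-exceptional divisor $K_{\Lambda_W/X_W}$ is the divisor of a rational function. This function has no zeros or poles on the normal projective variety $X_W$, and hence $K_{\Lambda_W/X_W}=0$.

By \cite[Thms.~1.1, 1.2]{BW24}, the hypersurface $X_W$ has rational singularities in characteristic zero and is strongly $F$-regular in positive characteristic. In both cases it is pseudo-rational (see \cite{Smi97}), so that $p_*\omega_Y=\omega_{X_W}$. Thus $K_{Y/X_W}\ge0$.

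Let $\Omega$ be the domain of definition of $\phi$. Since $Y$ is smooth, the Jacobian divisor $K_{\Omega/Y}$ is effective. The equality $0=K_{\Omega/Y}+\phi^*K_{Y/X_W}$ then shows that it is zero. So the birational morphism $\phi|_\Omega$ is \'etale, hence a local isomorphism, in codimension one. By purity it is a local isomorphism everywhere, and $\Omega$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
If $n\le3$, then all cocircuits span and $B_W$ is empty. So let $n\ge4$, and suppose that $\phi\colon\Lambda_W\dashrightarrow\Lambda_W(\Delta)$ is defined at $z\in B_W$. Choose an affine toric chart of $\PP(\Delta)$ containing $\phi(z)$. Its coordinate ring is generated by finitely many Laurent monomials in $w$ and $\beta$ of bidegree $(0,0)$, and these are regular on $\Lambda_W$ at $z$.

Each coordinate that vanishes at $z$ vanishes on a prime divisor of $\Lambda_W$ through $z$. By Lemma~\ref{lem:3conn}.(a), no other coordinate vanishes on that divisor. So this coordinate has a nonnegative exponent in each of our monomials. The monomials are therefore also regular at the singular point $z'$ of Proposition~\ref{prp:B}.(b). Thus $\phi$ is defined at $z'$, which contradicts Lemma~\ref{lem:crepant}.

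It follows that a toric resolution can be an isomorphism only over open subsets of $\Lambda_W\setminus B_W$ and of $X_W^\sm\setminus p_2(B_W)$, respectively. Theorem~\ref{thm:main}.(b) gives the last assertion.
\end{proof}

\subsection{Generic configurations and wheels}

\begin{prp}\label{prp:obstruction}
Let $\M$ be $3$-connected. Suppose that some $P\in\cP_\M$ lies in a hyperplane $H$ of $\M$ that is spanned by $H\setminus\col(P)$. Then no toric resolution is an isomorphism over $X_W^\sm$.
\end{prp}

\begin{proof}
Let $\beta$ be the indicator vector of a basis of $H$ that avoids $\col(P)$, and let $w\in W$ have support $E\setminus H$. Then $(w,\beta)\in B_W$, and $Q_\beta$ has rank $r-1$. So $\beta\in X_W^\sm\cap p_2(B_W)$, and Theorem~\ref{thm:optimal} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Parts (a) and (b) follow from Proposition~\ref{prp:B} and Theorems~\ref{thm:main} and~\ref{thm:optimal}. In a uniform matroid, every nonspanning set is independent.

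For (c), let $h$ be the hub and $v_1,\dots,v_k$ the rim vertices. Wheels are $3$-connected and are their own planar duals, so we may take $W$ to be the cut space. The cocircuits are the cuts around arcs of rim vertices. Two of them are disjoint exactly if the arcs are disjoint and not adjacent. A set is nonspanning exactly if it avoids some cocircuit. Hence $\cP_\M$ has no nonspanning member for $k=3$. For $k=4$, its nonspanning members are the stars of the four rim vertices (compare \cite[Ex.~4.7]{Blo15}). These are independent, so (a) applies.

For $k\ge5$, let $P$ be the union of the stars of $v_2$ and $v_3$, and let $H$ be the complement of the star of $v_5$. Then $P\subseteq H$ and $\col(P)=\set{v_1v_2,v_3v_4}$. The spokes other than $hv_5$ span $H$, so Proposition~\ref{prp:obstruction} applies.
\end{proof}

\section{Resolutions in families}\label{sec:families}

In this section $\KK=\CC$. Let $S$ be a smooth variety, and let $(W_s)_{s\in S}$ be a subbundle of $S\times V$ whose fibres all have matroid $\M$. The varieties $\Lambda_{W_s}$ form a flat family $\cL\to S$ of complete intersections. A \emph{simultaneous resolution} is a proper morphism $\pi\colon\cY\to\cL$ such that $\cY\to S$ is smooth and each $\cY_s\to\Lambda_{W_s}$ is a resolution.

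\begin{rmk}\label{rmk:families}
The varieties $Y_{W_s}$ form a simultaneous resolution. The subspaces in the proof of Proposition~\ref{prp:adapted}, for $U=W$, have dimensions determined by $\M$, so their bases can be chosen locally on $S$. That proof and the proof of Lemma~\ref{lem:halving} then apply in $S\times C(\Sigma)$, with local parameters of $S$ treated like exceptional coordinates. So the closure of $\cL\cap(S\times\TT)$ in $S\times\PP(\Sigma_\M)$ is smooth over $S$. Its fibres meet the exceptional divisors properly, and hence they are the $Y_{W_s}$.
\end{rmk}

\subsection{A cohomological obstruction}

Let $\Omega\subseteq\cL$ be the open set where $\cL\to S$ is smooth.

\begin{lem}\label{lem:cd}
Let $\M$ be $3$-connected with $n\ge4$. Suppose that $\pi$ is a simultaneous resolution that is an isomorphism over each $\Lambda_{W_s}^\sm$. Then, for every Noetherian ring $R$ and every morphism $\Spec R\to\cL$, the preimage $\Omega_R\subseteq\Spec R$ of $\Omega$ satisfies
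\[
H^j(\Omega_R,\cO)=0\qquad\text{for }j>n-2.
\]
\end{lem}

\begin{proof}
By the fibrewise criterion \cite[17.9.5]{EGA4}, $\pi$ is an isomorphism over $\Omega$. It is not a local isomorphism at any point outside $\pi^{-1}(\Omega)$, because $\cY\to S$ is smooth. The variety $\cL$ is a local complete intersection, and it is regular in codimension $3$ by Lemma~\ref{lem:3conn}.(b). By Grothendieck's theorem \cite[XI, Cor.~3.14]{SGA2}, it is therefore locally factorial. Purity now shows that $\Omega\cong\pi^{-1}(\Omega)$ is the complement of a divisor in the smooth variety $\cY$. So the inclusion $\Omega\to\cY$ is an affine morphism.

After base change, $\Omega_R$ is affine over $\cY\times_\cL\Spec R$. The latter is proper over $R$, with fibres of dimension at most $n-2$. Its quasi-coherent sheaves thus have no cohomology in degrees above $n-2$.
\end{proof}

We will contradict this bound using the following result, which for maximal minors goes back to Hochster.

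\begin{thm}[\cite{BS90}]\label{thm:BS}
Let $I$ be the ideal of maximal minors of an $a\times b$ matrix $X$ of indeterminates, where $a\le b$. Then $H_I^{ab-a^2+1}(\CC[X])\ne0$.
\end{thm}

This module is graded, so it remains nonzero after tensoring with $\CC[[X]]$.

\subsection{An example}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Let $A=A_1\oplus A_2$, where $A_1$ has basis $x_1,\dots,x_8$ and $A_2$ has basis $y_1,\dots,y_{16}$. Let $W$ be the $25$-dimensional space with $W^\star=A\oplus\CC$. Take $E=H\sqcup T$, with $\abs H=48$ and $\abs T=17$. Fix a basis $(\ell_i)_{i\in T}$ of $A_2\oplus\CC$ with no member in $A$.

Let $S\subseteq A^H$ be the open set of tuples $s=(\ell_i)_{i\in H}$ for which every $25$-element subset of $E$ not contained in $H$ indexes a basis of $W^\star$. The forms $(\ell_i)_{i\in E}$ embed $W$ as a configuration $W_s\subseteq\CC^E$, and its matroid $\M$ does not depend on $s$. All sets with at most $24$ elements are independent. Consider a partition $E=E_1\sqcup E_2$ with $1\le\abs{E_1}\le\abs{E_2}$. Either $E_2$ spans and $\lambda(E_1)=\rank(E_1)$, or $E_1\supseteq T$ and $\lambda(E_1)\ge16$. So $\M$ is $3$-connected.

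Choose distinct numbers $a_i$ for $i\in H$ and a general isomorphism $g\colon\CC^{24}\to A$, and set
\[
\ell_i^0\coloneqq g(1,a_i,\dots,a_i^{23}).
\]
Any $m\le24$ of these vectors span a general $m$-dimensional subspace of $A$. For $\emptyset\ne J\subseteq T$, the span of $(\ell_i)_{i\in J}$ meets $A$ in dimension $\abs J-1$. Hence $s_0\coloneqq(\ell_i^0)$ lies in $S$. The $47$ Vandermonde equations $\sum_{i\in H}\beta_ia_i^m=0$, for $0\le m\le46$, have a solution with all $\beta_i\ne0$. Fix one. The morphism
\[
S\to\Sym^2A,\qquad(\ell_i)\mapsto\sum_{i\in H}\beta_i\ell_i^2,
\]
sends $s_0$ to $0$. It is smooth at $s_0$, since the image of its differential is $\sum_i\ell_i^0A=\Sym^2A$.

Let $X=(X_{ab})$ be an $8\times16$ matrix of indeterminates, and let $R=\CC[[X]]$. By smoothness, there is an $R$-point of $S$ centered at $s_0$ along which
\begin{equation}\label{eq:generic}
\sum_{i\in H}\beta_i\ell_i^2=\sum_{a,b}X_{ab}x_ay_b.
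\end{equation}
Set $\beta_i=0$ for $i\in T$, and let $w\in W$ span the annihilator of $A$. Then $w$ has support $T$ in every $W_s$, so $w\beta=0$. Thus $(w,\beta)$ lifts our $R$-point to a morphism $\Spec R\to\cL$.

A vector $u\in W$ satisfies $uw=0$ exactly if it annihilates $A_2\oplus\CC$, that is, if it lies in $A_1^\star$. By Lemma~\ref{lem:sing}, a geometric point of $\Spec R$ lies outside $\Omega_R$ exactly if the radical of the form \eqref{eq:generic} meets $A_1^\star$ nontrivially. This says that $\rank X<8$. So $\Omega_R=\Spec R\setminus\Var(I)$, where $I$ is the ideal of maximal minors of $X$. By Theorem~\ref{thm:BS},
\[
H^{64}(\Omega_R,\cO)=H_I^{65}(R)\ne0.
\]
Since $n-2=63$, Lemma~\ref{lem:cd} completes the proof.
\end{proof}

\end{document}
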